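\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SimAsync}{\textsf{SimAsync}}
\newcommand{\SimSync}{\textsf{SimSync}}
\newcommand{\Async}{\textsf{Async}}
\newcommand{\Sync}{\textsf{Sync}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Connectivity and Breadth-First Search on a Shared Whiteboard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic graph connectivity in the \emph{shared whiteboard models} of Becker et al.\ (Distributed Computing, 2015), where each vertex of an $n$-vertex graph knows its own neighborhood and writes one message on a public board. In their strongest, synchronous model, $O(\log n)$-bit messages suffice to compute a breadth-first search (BFS) forest. They asked what message length connectivity requires in the asynchronous model. They also conjectured that this model is strictly weaker, and that it cannot compute BFS with $o(n)$-bit messages.

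We give two protocols: (1) a protocol for connected components with $O(n^{1/3}\log n)$-bit messages, which works asynchronously and also when the vertices write one by one in an arbitrary order, and (2) an asynchronous protocol for BFS with $O(\sqrt{n\log n})$-bit messages. To our knowledge, only linear bounds were known for these problems. The first protocol uses erasure decoding of Reed--Solomon codes, and the second refutes the conjecture about BFS.

We additionally prove two lower bounds. When the vertices write one by one, deciding connectivity requires $\Omega(n^{1/3}/\sqrt{\log n})$-bit messages, so the exponent $1/3$ is optimal in that model. In the asynchronous model, computing the components requires $n^{\Omega(1)}$-bit messages. This proves the conjectured separation from the synchronous model.
\end{abstract}

\tableofcontents

\section{Introduction}

The goal of the \emph{Connectivity Problem} is to decide whether an undirected graph $G$ on the vertex set $[n]$ is connected. In its distributed version, each vertex knows only its own neighborhood and sends a single message, and the answer must be determined from the $n$ messages. If the vertices share random bits, then $O(\log^3 n)$-bit messages suffice, even when they are all sent at once~\cite{AGM12}. The deterministic problem is much less well understood. For simultaneous messages, the known bounds are $\Omega(n^{1/3})$~\cite{RT26} and $n/3+O(\log n)$~\cite{HL26}.

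In this work, we consider the setting where the messages are written one after another on a public \emph{whiteboard}, so that a vertex may read earlier messages before composing its own. Becker et al.~\cite{BKM15} defined four models of this kind. They differ in whether a vertex may choose when to ask for a turn, and in whether its message may be delayed.
\begin{itemize}
\item In \SimAsync, all messages are composed while the board is empty. This is the simultaneous model above.
\item In \SimSync, an adversary calls on the vertices one by one. Each composes its message when it is called.
\item In \Async, each vertex watches the board and chooses when to become active. It composes its message at that moment, and an adversary chooses which active vertex writes next.
\item In \Sync, vertices also choose when to become active, but compose their messages only when the adversary calls on them.
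\end{itemize}
Each model can simulate the ones before it, and~\cite{BKM15} showed that the first two inclusions are strict. They also computed a BFS forest, and hence the connected components, with $O(\log n)$-bit messages in \Sync.

However, their method counts the edges inside each BFS layer. In \Async, two vertices that become active together do not know that they lie in the same layer, and so this count is lost. Becker et al.\ therefore asked for which message lengths spanning trees, or just connectivity, can be computed in \Async. They conjectured (a) that \Async\ is strictly weaker than \Sync, and (b) that BFS cannot be solved in \Async\ with $o(n)$-bit messages.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Model} & \textbf{Problem} & \textbf{Upper bound} & \textbf{Lower bound}\\
\hline
\SimAsync & Connectivity & $n/3+O(\log n)$~\cite{HL26} & $\Omega(n^{1/3})$~\cite{RT26}\\
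\hline
\SimSync & Connectivity & \boldmath $O(n^{1/3}\log n)$ & \boldmath $\Omega(n^{1/3}/\sqrt{\log n})$\\
\hline
\Async & Components & \boldmath $O(n^{1/3}\log n)$ & \boldmath $\Omega(n^{1/100})$\\
\hline
\Async & BFS forest & \boldmath $O(\sqrt{n\log n})$ & \boldmath $\Omega(n^{1/100})$\\
\hline
\Sync & BFS forest & $O(\log n)$~\cite{BKM15} & \\
\hline
\end{tabular}
\caption{Bits per vertex for deterministic protocols. The bold entries are proved in this paper.}
\label{tbl:results}
\end{table}

\subsection{Our Results}

We determine the complexity of connectivity in \SimSync\ up to logarithmic factors, prove conjecture (a), and refute conjecture (b). Table~\ref{tbl:results} lists the bounds.

\subsubsection{Protocols}

Our first protocol needs no control over the order in which the vertices write.

\begin{theorem}[Connected components, informal]\label{thm:cc-intro}
The connected components of a graph can be computed in \SimSync, and hence in \Async, with $O(n^{1/3}\log n)$-bit messages.
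\end{theorem}

Our second protocol uses the ability of vertices to choose when they become active.

\begin{theorem}[Asynchronous BFS, informal]\label{thm:bfs-intro}
A BFS forest of a graph can be computed in \Async\ with $O(\sqrt{n\log n})$-bit messages.
\end{theorem}

\paragraph{Algorithmic techniques.}
In the first protocol, each vertex announces $O(t)$ edges, where $t\approx n^{1/3}$. It chooses them so that every edge between components of the announced graph has its later endpoint in a set of about $n/t^2\approx t$ \emph{heavy} vertices. A heavy vertex has too many edges to describe, and its earlier neighbors did not know that it would be heavy. So every vertex also writes a Reed--Solomon syndrome of its set of later neighbors. After summing these syndromes over a component and subtracting a correction, we obtain the syndrome of a vector supported on the heavy vertices. Decoding it shows which heavy vertices are adjacent to the component.

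In the second protocol, we split the identifiers into about $\sqrt n$ blocks and write each BFS layer one block at a time. Vertices that are active together then lie in one block, where they can afford to list all of their edges.

\subsubsection{Lower Bounds}

We first show that Theorem~\ref{thm:cc-intro} is nearly optimal for \SimSync.

\begin{theorem}[Sequential lower bound, informal]\label{thm:seq-intro}
Deciding connectivity in \SimSync\ requires $\Omega(n^{1/3}/\sqrt{\log n})$-bit messages, even if the order of the vertices is fixed in advance.
\end{theorem}

We then separate the two strongest models.

\begin{theorem}[Asynchronous lower bound, informal]\label{thm:async-intro}
Computing the connected components, and hence a spanning forest or a BFS forest, requires $\Omega(n^{1/100})$-bit messages in \Async.
\end{theorem}

\paragraph{Lower bound techniques.}
Both proofs construct many separate pieces of a graph whose messages leave their remaining neighbors largely undetermined. Each piece can then be attached to either of two small sets of vertices. These two sets cannot write enough bits to identify all of the choices.

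An asynchronous protocol has a defense against this attack: if it knows that a piece has a neighbor that has not written, then it can wait for that neighbor. We show that a protocol that keeps waiting must eventually activate many vertices at once. We then trade edges among these vertices for edges that leave the piece, without changing any message. The protocol cannot wait for the endpoints of the new edges, since they may not exist.

\subsection{Related Work}

Summing linear sketches over a set of vertices so that its internal edges cancel is the idea of Ahn, Guha, and McGregor~\cite{AGM12}. The closest protocol to our first one is that of Holm, King, Thorup, Zamir, and Zwick~\cite{HKTZZ19}. There each vertex announces random edges, and an error-correcting code recovers the few edges that remain between components. Their protocol is simultaneous, uses private randomness, and has $O(\sqrt n\log n)$-bit messages. Montealegre and Todinca~\cite{MT16} combined announced edges with deterministic sparse recovery to compute components in $\lceil1/\varepsilon\rceil$ rounds of $O(n^{\varepsilon}\log n)$-bit messages.

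Parter and Tzalik~\cite{PT26} used deterministic neighborhood sketches to test for empty cuts in fault-tolerant connectivity oracles. Yao and Liu~\cite{YL26} used such sketches to rule out a set of crossing edges that has a small vertex cover. Our heavy vertices form a cover of this kind. Our BFS protocol builds on the edge-counting method of~\cite{BKM15}.

The closest lower bound is the $\Omega(n^{1/3})$ bound of Robinson and Tan~\cite{RT26}. It concerns simultaneous messages, and so does not imply a bound in any of the other three models. Our proofs use the spread lemma~\cite{ALWZ21,FKNP21} and the density-restoring partitions of G\"o\"os, Pitassi, and Watson~\cite{GPW17}. We also fix coordinates until a dense set looks random to few queries, as in the presampling technique of Unruh~\cite{Unr07}.

\subsection{Open Questions}

We do not determine the right exponent in \Async, and we have not tried to optimize the constant $1/100$. Moreover, Theorem~\ref{thm:async-intro} is about computing the components, and we do not know how to extend it to deciding connectivity. It would also be interesting to know whether a spanning forest requires about $n^{1/3}$ or about $n^{1/2}$ bits in \SimSync.

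\section{Preliminaries}

Graphs are simple and undirected, with vertex set $V=[n]$. Logarithms are to base $2$. A \emph{$q$-random subset} of a set contains each element independently with probability $q$. A \emph{BFS forest} has, for each component, a shortest-path tree rooted at its smallest vertex.

\subsection{Whiteboard Protocols}

A \emph{board} is a sequence of pairs (vertex, message) with distinct vertices. It is \emph{complete} if every vertex appears. The output of a protocol is a function of the complete board. We assume that messages have exactly $b$ bits; allowing shorter messages changes $b$ by at most one.

\begin{definition}[\SimSync]
A \SimSync\ protocol assigns a message to each vertex $v$, neighborhood $N$, and board $w$. The vertices append their messages one by one, and the output must be correct for every order.
\end{definition}

\begin{definition}[\Async]
An \Async\ protocol assigns to each triple $(v,N,w)$ either a message or the instruction to wait. We say that $v$ is \emph{ready} at $w$ with neighborhood $N$ if it is assigned a message at some prefix of $w$. Its \emph{message} is then the one assigned at the shortest such prefix.

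A board is \emph{legal} for $G$ if each entry consists of a vertex that is ready at the preceding board, with its neighborhood in $G$, together with its message. We require the following for every $G$.
\begin{enumerate}
\item At every incomplete legal board, some vertex that has not written is ready. (There is no deadlock.)
\item Every complete legal board gives a correct output.
\end{enumerate}
\end{definition}

A ready vertex stays ready, with the same message, as the board grows. Whether a board is legal depends only on the neighborhoods of the vertices that appear on it. An \Async\ protocol can simulate a \SimSync\ protocol by having vertex $i$ wait until the board has $i-1$ entries.

\subsection{Coding Theory}

We use the parity-check matrix of a Reed--Solomon code.

\begin{fact}\label{fact:rs}
Let $r>n$ be a prime, and let $H\in\F_r^{t\times n}$ have columns $h_v=(1,v,\dots,v^{t-1})^T$. Given a set $S$ with $|S|\le t$ and the product $Hx$ for a vector $x$ supported on $S$, one can compute $x$ in polynomial time.
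\end{fact}

Indeed, any $t$ columns of $H$ form a non-singular Vandermonde matrix.

\subsection{Probability}

\begin{definition}
A random set $P$ is \emph{$\kappa$-spread} if $\Pr[Z\subseteq P]\le\kappa^{-|Z|}$ for every set $Z$.
\end{definition}

\begin{theorem}[Spread lemma~\cite{FKNP21}, improving~\cite{ALWZ21}]\label{thm:spread}
There is a constant $C$ such that the following holds. Let $P$ be a $\kappa$-spread random subset of a finite set $W$, with $|P|\le h$ always. If $C\log(2h)/\kappa\le q\le1$, then a $q$-random subset of $W$ contains a set in the support of $P$ with probability at least $1/2$.
\end{theorem}

By taking a union of independent samples, multiplying $q$ by an integer $j$ reduces the failure probability to $2^{-j}$. We will also use the following consequence of Pinsker's inequality.

\begin{fact}\label{fact:tv}
Let $2\sigma\le p\le1/2$. If the biases of $L$ independent bits are each changed from $p$ by at most $\sigma$, then their joint distribution changes by $O(\sigma\sqrt{L/p})$ in total variation distance.
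\end{fact}

\section{Protocols with Sublinear Messages}

In this section, we prove Theorems~\ref{thm:cc-intro} and~\ref{thm:bfs-intro}. Both protocols take polynomial time.

\subsection{Connected Components}

Let $t=\lceil n^{1/3}\rceil+1$, let $r$ be a prime with $n<r\le2n$, and let $H$ be as in Fact~\ref{fact:rs}. At any time, a \emph{cluster} is a component of the graph on $V$ formed by the edges announced so far. A cluster is \emph{big} if it has more than $t$ vertices, and \emph{small} otherwise. A neighbor of $v$ is \emph{earlier} if it writes before $v$, and \emph{later} otherwise. The protocol appears in Figure~\ref{fig:cc}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
When $v$ is called, it considers the clusters other than its own that contain a neighbor of $v$.
\begin{enumerate}
\item It chooses $t$ of the small ones and $t$ of the big ones, taking all of a kind if there are fewer than $t$. It announces one edge to each chosen cluster.
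\item It declares itself \emph{heavy} if there were more than $t$ big ones.
\item It writes the number $d_v$ of its earlier neighbors, and the sum $z_v\in\F_r^t$ of $h_u$ over its later neighbors $u$.
\end{enumerate}
\end{minipage}}
\caption{\textsc{Protocol for Connected Components.}}
\label{fig:cc}
\end{figure}

\begin{lemma}\label{lem:few-heavy}
At most $t$ vertices are heavy.
\end{lemma}

\begin{proof}
The number of big clusters increases only when a vertex merges small clusters into a big one. It then increases by one, and at least $t+1$ vertices enter a big cluster for the first time. So there are at most $n/(t+1)$ increases. The turn of a heavy vertex decreases the number by at least $t-1$. Hence at most $n/(t^2-1)\le t$ vertices are heavy.
\end{proof}

\begin{lemma}\label{lem:cover}
If an edge joins two different final clusters, then its later endpoint is heavy.
\end{lemma}

\begin{proof}
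Let the edge be $uv$, with $u$ earlier. Suppose that the cluster of $u$ is small just after $u$ writes. Then $u$ considered no big cluster and fewer than $t$ small ones. So it merged all of them, and $v$ is in its cluster, a contradiction. Therefore the cluster of $u$ is big when $v$ is called. Since $v$ does not choose it, $v$ is heavy.
\end{proof}

We now show that the board determines all adjacencies between final clusters.

\begin{theorem}[Connected components, formal]
The \SimSync\ protocol in Figure~\ref{fig:cc} has $O(n^{1/3}\log n)$-bit messages, and the components of $G$ can be computed from its complete board.
\end{theorem}

\begin{proof}
Each message consists of $O(t)$ numbers of $O(\log n)$ bits. For a final cluster $K$, define $x_K\in\mathbb{Z}^V$ by
\[
x_K(v)=\begin{cases}
\phantom{-}|\{\text{earlier neighbors of $v$ in $K$}\}| & \text{if } v\notin K,\\
-|\{\text{earlier neighbors of $v$ outside $K$}\}| & \text{if } v\in K.
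\end{cases}
\]
In the sum $\sum_{u\in K}z_u$, the column $h_v$ occurs once for each earlier neighbor of $v$ in $K$. Therefore
\[
Hx_K=\sum_{u\in K}(z_u-d_uh_u)\pmod r,
\]
and the right-hand side can be computed from the board. By Lemma~\ref{lem:cover}, $x_K$ is supported on the heavy vertices. These are known, and there are at most $t$ of them by Lemma~\ref{lem:few-heavy}. So Fact~\ref{fact:rs} recovers $x_K$ modulo $r$. Since $|x_K(v)|<r$, this determines which entries are non-zero.

Two distinct final clusters $K$ and $K'$ are adjacent in $G$ if and only if $x_K$ is non-zero somewhere on $K'$ or $x_{K'}$ is non-zero somewhere on $K$. Merging adjacent clusters gives the components.
\end{proof}

We remark that if $t=\lceil\sqrt n\rceil$ is used instead, then there are always fewer than $t$ big clusters and no vertex is heavy. By Lemma~\ref{lem:cover}, the announced edges then contain a spanning forest. So spanning forests can be computed in \SimSync\ with $O(\sqrt n\log n)$-bit messages.

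\subsection{Asynchronous Breadth-First Search}

\begin{theorem}[Asynchronous BFS, formal]
There is an \Async\ protocol with $O(\sqrt{n\log n})$-bit messages that computes a BFS forest of every graph.
\end{theorem}

\begin{proof}
Partition $V$ into blocks $V_1,\dots,V_m$ of size $O(\sqrt{n\log n})$, where $m=O(\sqrt{n/\log n})$. We explore one component at a time, rooted at the smallest vertex that has not written. Let $D_k$ be the set of vertices at distance $k$ from the root.

The root writes first. Then come the phases $(k,j)$, for $k\ge1$ and $j\in[m]$, in lexicographic order. At the start of phase $(k,j)$, every unwritten vertex of $V_j$ with a neighbor in $D_{k-1}$ composes its message. Inductively, $D_0,\dots,D_{k-1}$ are known from the board, and these vertices are exactly those of $D_k\cap V_j$. A vertex $v\in D_k$ writes:
\begin{itemize}
\item the number $p_v$ of its neighbors in $D_{k-1}$, and one of them as its parent (unless $v$ is the root);
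\item the number $s_v$ of its neighbors in $D_k$ that lie in earlier blocks, all of which have written;
\item for each $i\in[m]$, the number $a_v(i)$ of its neighbors in $V_i$ that have not yet written; and
\item its adjacency to every vertex of its own block.
\end{itemize}
This takes $O(m\log n+\sqrt{n\log n})=O(\sqrt{n\log n})$ bits.

It remains to show that the board determines when a phase ends. Suppose that all of $D_k$ has written. For $v\in D_k$, let $c_v$ be the number of its neighbors in $D_k$ that lie in its own block. This number can be read from the board. The sum $\sum_{u\in D_k}a_u(j)$ counts the edges from $D_k$ to $D_{k+1}\cap V_j$. In addition, it counts the ordered adjacent pairs $(u,v)$ with $v\in D_k\cap V_j$ and $u\in D_k\cap(V_1\cup\dots\cup V_j)$. Hence the number of edges from $D_k$ to $D_{k+1}\cap V_j$ is
\[
e_{k,j}=\sum_{u\in D_k}a_u(j)-\sum_{v\in D_k\cap V_j}(s_v+c_v).
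\]
Every vertex of phase $(k+1,j)$ has $p_v\ge1$. So this phase ends exactly when the values $p_v$ written in it sum to $e_{k,j}$, and it is skipped if $e_{k,j}=0$. If $e_{k,j}=0$ for all $j$, then the component is finished and the next root starts. Thus some unwritten vertex is ready at every incomplete board, and the parents form a BFS forest.
\end{proof}

\section{A Lower Bound for Sequential Protocols}

In this section, we prove Theorem~\ref{thm:seq-intro}.

\begin{theorem}[Sequential lower bound, formal]\label{thm:seq}
There is a constant $c>0$ such that, for all large $n$, no \SimSync\ protocol with messages of $b=\lfloor cn^{1/3}/\sqrt{\log n}\rfloor$ bits decides connectivity. This holds even if the vertices always write in the order $1,\dots,n$.
\end{theorem}

\begin{proof}
Let $h=2b$ and $\kappa=n/(4h)$. Choose $q=\Theta(b\log n/n)$ so that Theorem~\ref{thm:spread} has failure probability at most $1/100$ for these parameters. Let $M=\lfloor8bqn\rfloor+1=O(b^2\log n)$. The hidden constants do not depend on $c$, and $Mh=o(n)$. In the order of writing, name the vertices
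\[
u_1,\dots,u_M,\qquad\text{a set }W,\qquad \ell_1,\dots,\ell_M,\ z_0,\ z_1.
\]

\emph{Fixing the first $M$ messages.}
We process $u_1,\dots,u_M$ in order, and reserve an $h$-element set $N_i^*\subseteq W$ for each. Let $W_i=W\setminus(N_1^*\cup\dots\cup N_{i-1}^*)$, so that $|W_i|\ge n/2$. Consider the neighborhoods $\{\ell_i\}\cup N$ for $u_i$, where $N$ is an $h$-element subset of $W_i$. Given the messages already fixed, fix the most common message of $u_i$, and let $N$ be uniform among the sets that produce it. For every $Z$,
\[
\Pr[Z\subseteq N]\le2^b(2h/n)^{|Z|}=2^{b-|Z|}\kappa^{-|Z|}.
\]
Let $K_i$ be a maximal set with $\Pr[K_i\subseteq N]\ge\kappa^{-|K_i|}$. Then $|K_i|\le b$. By maximality, $N\setminus K_i$ is $\kappa$-spread when conditioned on $K_i\subseteq N$. We call its possible values the \emph{petals} of $u_i$. They are non-empty. Let $N_i^*$ be the union of $K_i$ and an arbitrary petal.

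\emph{Choosing two sets to attach to.}
Independently put each vertex of $W$ in $R_0$ with probability $q$, in $R_1$ with probability $q$, and in neither otherwise. Call $i$ \emph{flexible} if $N_i^*$ is disjoint from $R_0\cup R_1$ and $u_i$ has petals $P_i^0\subseteq R_0$ and $P_i^1\subseteq R_1$. Each $i$ is flexible with probability at least $0.98-2hq=0.98-o(1)$. The probability that some $N_i^*$ meets both $R_0$ and $R_1$ is at most
\[
M(hq)^2=O(b^6\log^3n/n^2)=O(c^6).
\]
So, for small $c$, we can fix $R_0$ and $R_1$ such that no $N_i^*$ meets both, the set $I$ of flexible indices has size at least $M/2$, and $|R_0\cup R_1|\le4qn$.

\emph{Finding two graphs with the same board.}
For $s\in\{0,1\}^I$, define a graph $G_s$ as follows.
\begin{itemize}
\item For $i\in I$, join $u_i$ to $\{\ell_i\}\cup K_i\cup P_i^{s_i}$.
\item For $i\notin I$, join $u_i$ to $\{\ell_i\}\cup N_i^*$. Join $\ell_i$ to $z_1$ if $N_i^*$ meets $R_1$, and to $z_0$ otherwise.
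\item Join $z_1$ to $R_1$. Join $z_0$ to $R_0$ and to all vertices of $W$ that are still isolated.
\end{itemize}
The first $M$ messages do not depend on $s$, and neither do the neighborhoods of the vertices in $W\setminus(R_0\cup R_1)$. So the board up to the end of $W$ is determined by the messages of $R_0\cup R_1$. It therefore takes at most $2^{4bqn}<2^{|I|}$ values, and it is the same for some $s\ne s'$.

Add the edges $\ell_iz_{s_i}$, for $i\in I$, to \emph{both} $G_s$ and $G_{s'}$. These edges are seen only by the last $M+2$ vertices, which have the same neighborhoods in the two graphs. Hence the complete boards are equal. In both graphs, every vertex is connected to $z_0$ or to $z_1$. In the first graph, each $u_i$ and its neighbors are attached to just one of the two sides, so $z_0$ and $z_1$ are in different components. In the second, any $u_i$ with $s_i\ne s_i'$ connects them. The protocol is thus wrong on one of the graphs.
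\end{proof}

\section{A Lower Bound for Asynchronous Protocols}

In this section, we prove Theorem~\ref{thm:async-intro}. We first give a lemma about vertices that are active together. We then describe an adversary, analyze it, and finish with a counting argument like the one above.

\subsection{Hiding Edges in a Clique}

In the next lemma, one should think of $x_1,\dots,x_y$ as the vertices of a clique, and of $f_i(x)$ as the message of $x_i$. The lemma finds edges that both endpoints can replace with edges to unpredictable vertices.

We call a non-empty set $X\subseteq J^y$ \emph{$\lambda$-dense on $O\subseteq[y]$} if, for every $Z\subseteq O$, each assignment to the coordinates in $Z$ occurs in at most a $(\lambda/|J|)^{|Z|}$ fraction of $X$.

\begin{lemma}\label{lem:clique}
Let $J$ be a finite set, let $\lambda=y^{20}$, and let $f_1,\dots,f_y$ be functions on $J^y$ that each take at most $2^y$ values. With probability $1-o(1)$ as $y\to\infty$, a uniform $x\in J^y$ has the following property. There are a graph $\Gamma$ on $[y]$ with at least one edge, and sets $X_1,\dots,X_y\subseteq J^y$, such that for each $i$:
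\begin{enumerate}
\item every $x'\in X_i$ agrees with $x$ outside $N_\Gamma(i)$ and satisfies $f_i(x')=f_i(x)$; and
\item $X_i$ is $\lambda$-dense on $N_\Gamma(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i$, we maintain a set $O_i$ of open coordinates, and a set $X_i\ni x$ whose members agree outside $O_i$. Initially $O_i=[y]\setminus\{i\}$ and $X_i=\{x':x_i'=x_i,\ f_i(x')=f_i(x)\}$.

To \emph{restore} $i$, we partition $X_i$ by the following deterministic rule~\cite{GPW17}. Let $R$ be the portion of $X_i$ that remains to be partitioned. Choose a maximal $Z\subseteq O_i$ for which some assignment to $Z$ occurs in at least a $(\lambda/|J|)^{|Z|}$ fraction of $R$. Split off the members of $R$ with that assignment, and repeat. By maximality, each part is $\lambda$-dense on $O_i\setminus Z$ for its own set $Z$. We replace $X_i$ with the part containing $x$, and remove its set $Z$ from $O_i$. We say that these coordinates are closed \emph{voluntarily}.

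First restore every $i$. Then, while there are $i$ and $j$ with $j\in O_i$ and $i\notin O_j$, \emph{force} $j$ for $i$: restrict $X_i$ to the tuples with $x_j'=x_j$, remove $j$ from $O_i$, and restore $i$. At the end, the sets $O_i$ are the neighborhoods of a graph $\Gamma$, and both listed properties hold. Every non-edge of $\Gamma$ was closed voluntarily in at least one direction. So $\Gamma$ has an edge if each $i$ closes fewer than $y/4$ coordinates voluntarily.

Fix $i$ and a sequence of fewer than $y$ coordinates. Run the process for $i$ alone, forcing these coordinates in order and skipping any that are already closed. Given the history of this process, $x$ is uniform in $X_i$. Let $z$ be the number of voluntarily closed coordinates, let $\alpha=|X_i|/|J|^{|O_i|}\le1$, and let $\Phi=(\lambda^z/\alpha)^{1/2}$.

Initially, $\E[\Phi]\le\E[1/\alpha]^{1/2}\le2^{y/2}$. Restricting to a value of frequency $\phi$ multiplies $\alpha$ by $|J|\phi$, and $\E[(|J|\phi)^{-1/2}]\le1$. Restoring multiplies $\alpha$ by at least $\lambda^{|Z|}\theta$, where $\theta$ is the value of $|R|/|X_i|$ when the part containing $x$ is split off. Since $\Pr[\theta\le a]\le a$ for all $a\ge0$, we have $\E[\theta^{-1/2}]\le2$. There are at most $y$ restorations, so $\E[\Phi]\le2^{3y/2}$ at the end.

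If $z\ge y/4$, then $\Phi\ge y^{5y/2}$. Markov's inequality and a union bound over the at most $y^{y+1}$ choices of $i$ and the sequence finish the proof.
\end{proof}

\subsection{The Adversary}

Let $n$ be large, let $B=\lfloor n^{1/100}\rfloor$, and fix a deadlock-free \Async\ protocol with $b\le B/2$. We set
\[
d=B^8,\qquad p=d/n,\qquad L=\lfloor n/(600B)\rfloor,\qquad\sigma=2B/L,\qquad\delta=B^{-2},\qquad M=B^{27}.
\]
For these parameters, the bound in Fact~\ref{fact:tv} is $O(B^{-5/2})$. Let $\nu_v$ be the distribution of a $p$-random subset of $V\setminus\{v\}$.

The adversary builds a board at random. It gradually assigns vertices the roles of \emph{hub}, \emph{clique vertex}, and \emph{leaf}. Vertices without a role are \emph{free}, and have not written. Making $v$ a leaf of $u$ fixes the neighborhood of $v$ to be $\{u\}$. There will be $M$ hubs. Each has at most $2d$ neighbors, including at most $4B$ clique vertices with at most $2d$ leaves each. So there are always $O(B^{36})$ non-free vertices.

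\paragraph{Creating a hub.}
A free vertex $u$ is \emph{eager} if, with probability at least $n^{-3}$ over $N\sim\nu_u$, all vertices of $N$ are free and $u$ is ready with neighborhood $N$. By a Chernoff bound and averaging, there is then a family $\mathcal F_u$ of such neighborhoods, all of size at most $2d$ and all giving the same message, with $\nu_u(\mathcal F_u)\ge2^{-B}$. The adversary writes this message and makes $u$ a hub.

A \emph{restriction} $\rho$ specifies, for some vertices, whether they belong to $N$. Let
\[
g(\rho)=\Pr_{N\sim\nu_u}[N\in\mathcal F_u\mid\rho].
\]
Starting from the empty restriction, repeatedly specify at most $2L$ more vertices, as long as this can increase $g$ by a factor of more than $1.01$. This stops within $70B$ steps. Call the result $\rho_0$, and let $g_0=g(\rho_0)\ge2^{-B}$. The vertices that $\rho_0$ puts in $N$ become leaves of $u$. The hub is now \emph{live}, with current restriction $\rho_0$.

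Call $\rho$ \emph{good} if it extends $\rho_0$ on at most $L$ vertices and $g(\rho)\ge g_0/2$. For a good $\rho$, sample $N\sim\nu_u$ conditioned on $\rho$ and on $N\in\mathcal F_u$. The \emph{petal} $P$ is the set of vertices of $N$ that $\rho$ does not specify. Since $|P|\le2d\le L$, the choice of $\rho_0$ gives
\begin{equation}\label{eq:petal}
\Pr[Z\subseteq P]\le2.02\,p^{|Z|}\qquad\text{for every }Z.
\end{equation}
At least $n/2$ vertices are unspecified, so $\Pr[P=\emptyset]\le2^{B+1}(1-p)^{n/2}=o(1)$. By~\eqref{eq:petal}, $P$ avoids any given set of $O(B^{36})$ vertices with probability $1-o(1)$. In particular, the adversary can always \emph{retire} a live hub, by choosing a petal of free vertices and making them its leaves.

\paragraph{Probing.}
Let $u$ be a live hub, and let $v$ be a free vertex that its restriction does not specify. The pair $(u,v)$ is \emph{hot} if $v$ is ready with neighborhood $N\cup\{u\}$ with probability at least $1-\delta$ over $N\sim\nu_v$.

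To \emph{probe} a hot pair, the adversary tosses a coin that makes $v$ a neighbor of $u$ with probability $p$. If the extended restriction is not good, it discards the toss and retires $u$. Otherwise it keeps the extension. In that case $v$ becomes a leaf of $u$ if the toss is positive, and stays free if the toss is negative.

\paragraph{Building a gadget.}
When a hub $u$ survives its $L$th probe, let $\rho$ be its restriction and let $J$ be the set of vertices whose probes were negative. Then $L-2d\le|J|\le L$. The adversary samples a $\sigma$-random set $Y\subseteq J$, and independent sets $D_v\sim\nu_v$ for $v\in J$. Let $x=(x_1,\dots,x_y)$ list $Y$ in random order. For $x'\in J^y$, let $f_i(x')$ be the message of $x_i'$ at the current board when its neighborhood is
\begin{equation}\label{eq:view}
\bigl(\{u\}\cup D_{x_i'}\cup\{x_1',\dots,x_y'\}\bigr)\setminus\{x_i'\},
\end{equation}
or $\bot$ if it is not ready. The attempt \emph{succeeds} if:
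\begin{enumerate}
\item[(a)] $B\le y\le4B$, and $Y$ and the sets $D_v$ for $v\in Y$ are pairwise disjoint sets of free vertices, each of size at most $2d$;
\item[(b)] the restriction $\rho^Y$, obtained from $\rho$ by making the vertices of $Y$ positive, is good;
\item[(c)] $f_i(x)\ne\bot$ for all $i$; and
\item[(d)] $x$ has the property in Lemma~\ref{lem:clique}.
\end{enumerate}
If the attempt fails, the adversary retires $u$ using $\rho$. If it succeeds, the vertices of $Y$ become clique vertices, and for $v\in Y$ the vertices of $D_v$ become leaves of $v$. The adversary next chooses a petal of $\rho^Y$ whose vertices are still free and makes them leaves of $u$. Finally, it writes the messages $f_1(x),\dots,f_y(x)$. We now call $u$ a \emph{gadget}, and no longer live.

A gadget is \emph{closed} if its clique vertices have the neighborhoods~\eqref{eq:view} with $x'=x$. To \emph{open} it, choose independent uniform tuples $x^{(i)}\in X_i$, and give $x_i$ the neighborhood~\eqref{eq:view} with $x'=x^{(i)}$. The \emph{petal} of the gadget is the non-empty random set
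\[
P=\{x^{(i)}_j: i\in[y],\ j\in N_\Gamma(i)\}.
\]
If $P$ consists of free vertices, then opening deletes the clique edges given by $\Gamma$ and adds edges to $P$. It changes no written message. Each element of $P$ comes from one of at most $y^2$ positions, so the density of the sets $X_i$ gives
\begin{equation}\label{eq:gadget}
\Pr[Z\subseteq P]\le(y^2\lambda/|J|)^{|Z|}=\bigl(O(B^{23})/n\bigr)^{|Z|}.
\end{equation}

\paragraph{The strategy.}
Until it has created $M$ hubs, the adversary repeatedly takes the first available action among the following:
\begin{enumerate}
\item write the message of a ready leaf that has not written;
\item probe a hot pair, and attempt to build a gadget if the hub survives its $L$th probe;
\item make an eager vertex a hub.
\end{enumerate}
By construction, the board is always legal for every graph in which the leaves and retired hubs have their fixed neighborhoods, each live hub is joined to its leaves and to a petal of free vertices, and each gadget is either closed or opened to a petal of free vertices. The edges among free vertices are arbitrary.

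\subsection{Analysis of the Adversary}

\begin{lemma}\label{lem:progress}
The adversary always has an available action.
\end{lemma}

\begin{proof}
Suppose not. We construct a graph on which the protocol deadlocks. Close every gadget, and sample an independent petal $P_u$ for each live hub $u$. By~\eqref{eq:petal}, the probability that some petal contains a non-free vertex, or that two petals meet, is
\[
O(MB^{36}p+M^2np^2)=O(B^{71}/n)=o(1).
\]
Fix petals for which neither happens. Let $A$ be their union, so that $|A|\le2B^{35}$, and let $U$ be the set of free vertices outside $A$.

Consider $v\in P_u$. The pair $(u,v)$ is not hot, and a set $N\sim\nu_v$ leaves $U$ with probability $O(pB^{36})\le\delta/2$. So, with probability at least $\delta/2$, we have $N\subseteq U$ and $v$ is not ready with neighborhood $N\cup\{u\}$. Sample $N_v$ conditioned on this event, independently for each $v\in A$, and join $v$ to $N_v$. Note that $\Pr[z\in N_v]\le2p/\delta$ for each $z$. Finally, join each pair in $U$ independently with probability $p$.

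A vertex $z\in U$ has two or more neighbors in $A$ with probability at most $(2p|A|/\delta)^2=O(B^{90}/n^2)$. Any set $N$ of free vertices with $|N\cap A|\le1$ is the neighborhood of $z$ with probability at most
\[
(2/\delta)(1-p)^{-|V\setminus U|}\,\nu_z(N)\le(4/\delta)\,\nu_z(N).
\]
Since $z$ is not eager, it is ready with probability at most $O(B^{90}/n^2)+4/(\delta n^3)=o(1/n)$. So there is a graph in which no vertex of $U$ is ready. No vertex of $A$ and no unwritten leaf is ready either. The board is legal and incomplete, which contradicts the absence of deadlock.
\end{proof}

Only finitely many actions are possible, so the adversary always creates $M$ hubs.

\begin{lemma}\label{lem:survive}
With positive probability, at most $M/2$ hubs are retired.
\end{lemma}

\begin{proof}
Fix a hub $u$ and condition on the history up to its creation. We show that it is retired with probability at most $2/51+o(1)$. The lemma then follows from Markov's inequality.

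Over its at most $L$ probes, $g$ is a martingale that starts at $g_0$ and never exceeds $1.01g_0$. It therefore drops below $g_0/2$ with probability at most $0.01/0.51=1/51$.

Next we bound the probability that a gadget is attempted and (b) fails. We may decide membership in $Y$ at the time of each negative probe, without using it until the attempt. Consider a modified experiment in which the probes of $u$ are positive with probability $p'$, where $p'+(1-p')\sigma=p$. By Fact~\ref{fact:tv}, this changes all probabilities by $o(1)$. In the modified experiment, each probed vertex is positive or in $Y$ with probability exactly $p$, independently of the past. So $g(\rho^Y)$ is a martingale with the same bounds as before, and it ends below $g_0/2$ with probability at most $1/51$.

For the other conditions, we condition on the history up to the attempt. We have $\E|Y|=(2-o(1))B$, so (a) holds with probability $1-o(1)$ by Chernoff and union bounds. For (c), fix $v\in J$. Its pair was hot when it was probed, and readiness persists. Given that $v\in Y$, the distribution of $D_v\cup(Y\setminus\{v\})$ is within $O(B^{-5/2})$ of $\nu_v$ by Fact~\ref{fact:tv}. Hence (c) fails with probability at most
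\[
\sigma|J|\bigl(\delta+O(B^{-5/2})\bigr)=O(1/B).
\]
For (d), condition on the sets $D_v$ and on a value $y\in[B,4B]$. The functions $f_i$ are then fixed and take at most $2^b+1\le2^y$ values. The distribution of $x$ is within $y^2/|J|=o(1)$ of uniform on $J^y$. So Lemma~\ref{lem:clique} shows that (d) holds with probability $1-o(1)$.
\end{proof}

\subsection{The Main Separation Result}

\begin{theorem}[Asynchronous lower bound, formal]\label{thm:async}
For all large $n$, no \Async\ protocol with messages of at most $\lfloor n^{1/100}\rfloor/2$ bits computes the connected components of every graph.
\end{theorem}

\begin{proof}
Fix a run of the adversary as in Lemma~\ref{lem:survive}. Let $I$ be the set of hubs that are live or gadgets at the end, so that $|I|\ge M/2$. For each of them, condition the petal on being a non-empty set of free vertices. This event has probability $1-o(1)$. By~\eqref{eq:petal} and~\eqref{eq:gadget}, the conditioned petals are $(n/B^{24})$-spread. They have size at most $2d$.

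Let $R_0$ and $R_1$ be independent $(B^{25}/n)$-random sets of free vertices. With probability $1-o(1)$, they are disjoint and have size at most $2B^{25}$. By Theorem~\ref{thm:spread}, each contains a petal of a given $u\in I$ except with probability $2^{-\Omega(B/\log n)}$. So we can fix such sets that both contain a petal of every $u\in I$.

For $s\in\{0,1\}^I$, define $G_s$ by giving each $u\in I$ a fixed petal in $R_{s_u}$, and adding a path through $R_0$ and a path through $R_1$. All other free vertices are isolated. In $G_s$, the sets $R_0$ and $R_1$ lie in different components, and $u$ lies in the component of $R_{s_u}$. Thus the graphs $G_s$ have distinct partitions into components.

The adversary's board is legal for every $G_s$. Complete it by always calling on the smallest ready vertex that has not written. The unwritten vertices outside $R_0\cup R_1$ have the same neighborhoods in all of these graphs. So the complete board is determined by the positions and messages of the vertices in $R_0\cup R_1$. It therefore takes at most
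\[
(n2^b)^{4B^{25}}\le2^{4B^{26}}<2^{M/2}
\]
values. Two graphs with different components then have the same complete board, and the protocol is wrong on one of them.
\end{proof}

Becker et al.~\cite{BKM15} compute a BFS forest of every graph in \Sync\ with $O(\log n)$-bit messages. A BFS forest determines the components, so we obtain the following.

\begin{corollary}
There is a constant $C$ such that, for every message length $b=b(n)$ with $C\log n\le b\le n^{1/100}/3$ for all large $n$, the model \Sync\ solves strictly more problems than \Async.
\end{corollary}

\begin{thebibliography}{HKTZZ19}

\bibitem[AGM12]{AGM12}
Kook Jin Ahn, Sudipto Guha, and Andrew McGregor.
Analyzing graph structure via linear measurements.
In \emph{SODA}, 2012.

\bibitem[ALWZ21]{ALWZ21}
Ryan Alweiss, Shachar Lovett, Kewen Wu, and Jiapeng Zhang.
Improved bounds for the sunflower lemma.
\emph{Annals of Mathematics}, 194(3), 2021.

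\bibitem[BKM+15]{BKM15}
Florent Becker, Adrian Kosowski, Mart\'in Matamala, Nicolas Nisse, Ivan Rapaport, Karol Suchan, and Ioan Todinca.
Allowing each node to communicate only once in a distributed system: shared whiteboard models.
\emph{Distributed Computing}, 28(3), 2015.

\bibitem[FKNP21]{FKNP21}
Keith Frankston, Jeff Kahn, Bhargav Narayanan, and Jinyoung Park.
Thresholds versus fractional expectation-thresholds.
\emph{Annals of Mathematics}, 194(2), 2021.

\bibitem[GPW17]{GPW17}
Mika G\"o\"os, Toniann Pitassi, and Thomas Watson.
Query-to-communication lifting for BPP.
In \emph{FOCS}, 2017.

\bibitem[HKT+19]{HKTZZ19}
Jacob Holm, Valerie King, Mikkel Thorup, Or Zamir, and Uri Zwick.
Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges.
In \emph{FOCS}, 2019.

\bibitem[HL26]{HL26}
Jacob Holm and David Rasmussen Lolck.
Deterministic distributed graph connectivity sketching: Beating the naive sketch.
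\emph{arXiv:2611.32155}, 2026.

\bibitem[MT16]{MT16}
Pedro Montealegre and Ioan Todinca.
Deterministic graph connectivity in the broadcast congested clique.
\emph{arXiv:1602.04095}, 2016.

\bibitem[PT26]{PT26}
Merav Parter and Elad Tzalik.
Deterministic fault-tolerant connectivity oracles with subquadratic space.
\emph{arXiv:2611.06857}, 2026.

\bibitem[RT26]{RT26}
Peter Robinson and Ming Ming Tan.
Polynomial lower bounds for distributed graph sketching with tiny error: Connectivity and spanning tree construction.
\emph{arXiv:2609.05795}, 2026.

\bibitem[Unr07]{Unr07}
Dominique Unruh.
Random oracles and auxiliary input.
In \emph{CRYPTO}, 2007.

\bibitem[YL26]{YL26}
Zhihao Yao and Sichao Liu.
Polynomial-time decoding of deterministic connectivity sketches under arbitrary valid edge deletions.
\emph{arXiv:2612.25880}, 2026.

\end{thebibliography}

\end{document}
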